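\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\cof}{cof}
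\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{Beyond the constant term\\ in the 2-dimensional matching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quadratic random matching problem, both bipartite and to the uniform measure. On the flat torus we show that the expected total cost is a multiple of $\log n$ plus a constant, with a remainder bounded by $1/n$ times a power of $\log n$. On the square we obtain a three-term expansion, whose third term is a multiple of $n^{-1/2}$ due to the boundary. The proofs compare the torus with its finite coverings, by means of a second order expansion of the Green function of the linearized semi-discrete Monge--Amp\`ere equation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be the flat torus $\T=\R^2/\Z^2$ or the square $[0,1]^2$, let $\m$ be the Lebesgue measure on $D$, and let $X_i$, $Y_i$ be independent points with law $\m$. With $\mu^n=\frac1n\sum_{i\le n}\delta_{X_i}$ and $\nu^n=\frac1n\sum_{i\le n}\delta_{Y_i}$, the expected total costs of the matching to the reference measure and of the bipartite matching are
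\[
a^{(1)}_n(D)=n\,\E\bigl[W_2^2(\mu^n,\m)\bigr],\qquad
a^{(2)}_n(D)=n\,\E\bigl[W_2^2(\mu^n,\nu^n)\bigr].
\]
We use the index $\beta\in\{1,2\}$ to treat them together. Their behaviour for large $n$ has been determined with increasing precision.
\begin{itemize}
\item The order of growth $\log n$ goes back to Ajtai, Koml\'os and Tusn\'ady \cite{AKT84}. Caracciolo, Lucibello, Parisi and Sicuro \cite{CLPS14} predicted the leading coefficient and a constant second term. The dependence of this constant on the domain was predicted in \cite{BCC21}.
\item Ambrosio, Stra and Trevisan \cite{AST19} proved that $a^{(\beta)}_n(D)=\frac\beta{4\pi}\log n+o(\log n)$. For other domains and densities see \cite{AGT22}, and for other powers of the distance see \cite{AGGT26}.
\item The error was reduced to $O(\sqrt{\log n\log\log n})$ by Ambrosio and Glaudo \cite{AG19} and, for $\beta=1$ and $D=\T$, to $O(\log\log n)$ by Goldman, Huesmann and Otto \cite{GHO23}.
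\item Xu \cite{X26} recently proved that the constant term exists and identified its geometric part, for a large class of surfaces and densities. The remainder in \cite[Theorem~1]{X26} is $O(n^{-1/180}\log n)$.
\end{itemize}

Here we ask what comes after the constant. We write $\tO(t)$ for a quantity whose absolute value is at most $Ct(\log n)^C$ for all $n\ge C$, where $C$ is an absolute constant. We denote by $G_D$ the Green function of $-\Delta$ with zero mean, with Neumann conditions in the case of the square.

\begin{theorem}[Main result]\label{thm:main}
For $\beta\in\{1,2\}$ there are real numbers $c_\beta$ and $b_\beta$ such that
\begin{align}
a^{(\beta)}_n(\T)&=\frac{\beta}{4\pi}\log n+c_\beta+\tO\bigl(n^{-1}\bigr),\label{eq:torus}\\
a^{(\beta)}_n([0,1]^2)&=\frac{\beta}{4\pi}\log n+c_\beta+\beta\Bigl(\frac16+\frac{\log2}{2\pi}\Bigr)+\frac{b_\beta}{\sqrt n}+\tO\bigl(n^{-2/3}\bigr).\label{eq:square}
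\end{align}
Moreover, on both domains,
\begin{equation}\label{eq:fluct}
\E\Bigl[\Bigl(nW_2^2(\mu^n,\m)-a_n^{(1)}(D)-\frac1n\sum_{i\ne j}G_D(X_i,X_j)\Bigr)^2\Bigr]=\tO\bigl(n^{-1}\bigr).
\end{equation}
\end{theorem}

The existence of $c_\beta$ and the explicit gap between the two domains are results of \cite{X26}, which we recover by a different method. The new facts in \eqref{eq:torus} and \eqref{eq:square} are the exponent $1$ in place of $1/180$ on the torus, and the boundary term on the square. Estimate \eqref{eq:fluct} holds on the torus with $o(1)$ on the right by a theorem of Feng and Mordant \cite{FM26}, which followed work of Ledoux \cite{L19}; we add the rate and the case of the square. Unlike \cite{X26}, we treat only uniform samples on these two flat domains. We do not prove that $b_\beta\neq0$.

The idea of the proof is the following. Pull back a sample of $n$ points by the covering $x\mapsto2x$ of $\T$. The result has $4n$ points and exactly the same total cost. It differs from an independent sample only because its points come in groups of four, and the points of a group are far from each other. We dissolve the groups gradually. Each point stays uniformly distributed, so one-point effects cancel and only the interaction between distant points remains. If the interaction is given by the Green function, the cost increases by $\frac\beta{4\pi}\log4$. The remainder in \eqref{eq:torus} is therefore the error in this description of the interaction.

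The exact interaction is a mixed second derivative of the cost with respect to the masses of two atoms. This is the Green function of a weighted graph Laplacian built on the cells of the optimal map. The graph is irregular, but linear functions are exactly harmonic on it. We use this to expand its Green function to second order in the maximal displacement, which is $\tO(n^{-1/2})$. The expansion is deterministic, and its first order term is linear in the sample, so that it has mean zero.

A sample in the square corresponds to a symmetric sample in the torus, and now the points of a group can be close. Such pairs lie in thin strips along the axes of symmetry. We show that different strips contribute additively, and the covering argument then forces the scaling $n^{-1/2}$. The bipartite problem is reduced to a semi-discrete one with random masses by an exact identity of Xu (Theorem~\ref{thm:xu}), the only result of \cite{X26} that we use.

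Section~\ref{sec:prel} collects facts on semi-discrete transport and bounds the maximal displacement. Section~\ref{sec:lap} is devoted to the graph Laplacian. We prove \eqref{eq:torus} and \eqref{eq:square} in Section~\ref{sec:proof}, and \eqref{eq:fluct} in Section~\ref{sec:fluct}. Section~\ref{sec:open} lists some remaining questions.

\section{Notation and preliminary results}\label{sec:prel}

The constants implied by $\lesssim$ and $O(\cdot)$ are absolute. Functions on $\T$ are identified with periodic functions on $\R^2$, and for $x\in\T$ we write $|x|$ for its distance from $0$. Open discs are denoted by $B_r(z)$.

Let $G$ solve $-\Delta G=\delta_0-1$ on $\T$ with $\int G\dd\m=0$, so that $G+\frac1{2\pi}\log|\cdot|$ is smooth near $0$. Fix a smooth radial probability density $\eta$ supported in $B_1(0)$, and put $\eta_r=r^{-2}\eta(\cdot/r)$ and $G_r=G*\eta_r$. For $r\le1/4$ the function $G_r-G$ equals a constant of size $O(r^2)$ outside $B_r(0)$, and for $j=1,2$
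\begin{equation}\label{eq:G}
|G_r|\lesssim\log\frac1r,\qquad|\nabla^jG_r(x)|\lesssim\frac1{(|x|+r)^{j}},\qquad|G_r-G|(x)\lesssim\log\Bigl(1+\frac{r^2}{|x|^2}\Bigr).
\end{equation}

\subsection{Semi-discrete transport}

A \emph{configuration} is a measure $\omega=\sum_im_i\delta_{x_i}$ on $\T$ with finitely many distinct atoms and $m_i>0$. We set $M=\omega(\T)$, $w_i=m_i/M$ and
\[
F(\omega)=M\,W_2^2(\omega/M,\m),\qquad F(0)=0 .
\]
Then $0\le F\le M$, and $F$ is continuous in the masses, also where some of them vanish.

We lift the atoms to a periodic set of \emph{sites} in $\R^2$. For a periodic family $\psi=(\psi_i)$ of real numbers let
\[
\varphi^*(y)=\tfrac12\max_i\bigl(\psi_i-|y-x_i|^2\bigr),
\]
and let the \emph{cell} $C_i$ be the convex polygon where the maximum is attained at $i$. Two sites form an \emph{edge} $e=ij$ if their cells share a side $S_e$ of length $|S_e|>0$. We write $\ell_e=|x_j-x_i|$ and $\tau_e=(x_j-x_i)/\ell_e$; the vector $\tau_e$ is the outer normal of $C_i$ along $S_e$. The \emph{discrete Laplacian} is
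\[
(Lu)_i=\sum_j\frac{|S_{ij}|}{\ell_{ij}}(u_i-u_j).
\]

We use the following standard facts (see \cite{KMT19}, and \cite{BPR23} for the periodic setting). Up to an additive constant there is exactly one $\psi$ for which every $C_i$ has area $w_i$. It maximizes $\sum_iw_i\psi_i-2\int\varphi^*\dd\m$, the sum being over one period, and the maximum is $W_2^2(\omega/M,\m)$. Near this $\psi$ the areas of the cells are $C^1$ functions of $\psi$ with Jacobian matrix $L/2$, and the only periodic solutions of $Lu=0$ are the constants.

From now on $\psi$ is this maximizer, normalized by $\int\varphi^*\dd\m=0$. The function $\Phi^*(y)=|y|^2/2+\varphi^*(y)$ is convex, with gradient $x_i$ on $C_i$. Its Legendre transform has the form $\Phi(x)=|x|^2/2+\varphi(x)$ with $\varphi$ periodic, and
\begin{equation}\label{eq:dual}
\varphi(x)+\varphi^*(y)=-\tfrac12|x-y|^2\quad\text{if }y\in\partial\Phi(x).
\end{equation}
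In particular $\varphi(x_i)=-\psi_i/2$. The \emph{maximal displacement} is
\[
H=H(\omega)=\max\{|x-y|:y\in\partial\Phi(x)\}=\max_i\max_{y\in C_i}|y-x_i|\le1 .
\]
The function $\varphi^*$ is $H$-Lipschitz. By the divergence theorem the nonnegative measures $\Delta\Phi$ and $\Delta\Phi^*$ satisfy
\begin{equation}\label{eq:mass}
\Delta\Phi(B_r(z))+\Delta\Phi^*(B_r(z))\lesssim r^2\qquad\text{for }r\ge H .
\end{equation}

\begin{lemma}[Derivatives of the cost]\label{lem:der}
$F$ is a $C^2$ function of the positive masses $m_i$, and
\[
\frac{\partial F}{\partial m_a}=-2\varphi(x_a),\qquad
\frac{\partial^2F}{\partial m_a\partial m_b}=\frac2M\,\cG(a,b),
\]
where $\cG(a,b)=(\mathbf 1_a-w)\cdot L^{-1}(\mathbf 1_b-w)$ and $\mathbf 1_a$ is the indicator of the atom $a$.
\end{lemma}

\begin{proof}
By the inverse function theorem $\psi$ is $C^1$ in the masses, and $\partial\psi/\partial m_b=\frac2ML^{-1}(\mathbf 1_b-w)$ up to a constant. Since $F$ is the maximum of $\sum_im_i\psi_i-2M\int\varphi^*\dd\m$, we have $\partial F/\partial m_a=\psi_a-2\int\varphi^*\dd\m$. The derivative of this expression in a direction $\dot\psi$ is $(\mathbf 1_a-w)\cdot\dot\psi$.
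\end{proof}

\subsection{Transport estimates}

Uniform bounds on the displacement can be derived from the large-scale regularity theory of \cite{GHO21}. In two dimensions there is a short direct argument. It uses Minty's parametrization of a monotone graph (see \cite{AA99}), which is also H.~Lewy's classical change of variables turning $\det\nabla^2\Phi=1$ into Laplace's equation.

\begin{proposition}[Maximal displacement]\label{prop:Linf}
If $W_\infty(\omega/M,\m)\le\rho\le1/4$, then $H\lesssim\rho\log(1/\rho)$.
\end{proposition}

\begin{proof}
We may assume $H\ge\rho$. For $z\in\R^2$ let $x(z)$ be the minimizer of the strictly convex function $x\mapsto|x-z|^2+\varphi(x)$, let $V(z)$ be the minimum, and put $y(z)=2z-x(z)$. Then $(x(z),y(z))$ is the unique pair in the graph of $\partial\Phi$ with midpoint $z$. The function $V$ is periodic, $\nabla V=y(\cdot)-x(\cdot)$, and $\max|\nabla V|=H$. By monotonicity of $\partial\Phi$, the field $\nabla V$ is $2$-Lipschitz.

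The maps $y(\cdot)$ and $x(\cdot)$ have nonnegative Jacobians $\det(I\pm\frac12\nabla^2V)$, whose difference is $\Delta V$. For each of them almost every point has exactly one preimage. The area formula gives, for smooth periodic $f$,
\[
\int f\Delta V\dd\m=\int f\Bigl(\frac{y+\nabla\Phi^*(y)}2\Bigr)\dd\m(y)-\int f\Bigl(\frac{x+\nabla\Phi(x)}2\Bigr)\dd\m(x).
\]
Let $Y$ be uniform on a period and $X=\nabla\Phi^*(Y)$, so that $X$ has law $\omega/M$ modulo $\Z^2$. By assumption there is $X'$, uniform modulo $\Z^2$, with $|X-X'|\le\rho$. The right-hand side above is $\E[f(Z)-f(Z')]$, where $Z=(X+Y)/2$ and $Z'=(X'+\nabla\Phi(X'))/2$. Both points lie in $B_{2H}(X')$. Since $Y\in\partial\Phi(X)$,
\[
|Z-Z'|\le\rho+\diam\partial\Phi\bigl(B_{2\rho}(X')\bigr)\lesssim\rho+\rho^{-1}\Delta\Phi\bigl(B_{4\rho}(X')\bigr).
\]
For the last step, apply the interior estimate $\sup_{B_{2\rho}}|\nabla\Psi|\lesssim\rho^{-3}\int_{B_{4\rho}}|\Psi|$ for convex functions \cite[Section~6.3]{EG92} to $\Phi$ minus a suitable affine function, and use Poincar\'e's inequality twice.

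Divide $\T$ into equal squares $Q$ of side comparable to $H$. By Fubini's theorem and \eqref{eq:mass} we have $\E[|Z-Z'|\mathbf 1_{\{X'\in Q\}}]\lesssim\rho H^2$. Therefore
\[
\Bigl|\int f\Delta V\dd\m\Bigr|\lesssim\rho H^2\sum_Q\ \sup_{Q+B_{2H}(0)}|\nabla f| .
\]
Take $f=(\partial_jG_r)(z-\cdot)$ with $r=H/4$. By \eqref{eq:G} we obtain $|\eta_r*\nabla V|(z)\lesssim\rho\log(2/H)$ for every $z$. On the other hand $|\nabla V-\eta_r*\nabla V|\le2r=H/2$. Hence $H\lesssim\rho\log(2/H)\le\rho\log(2/\rho)$.
\end{proof}

\begin{lemma}[Linearization of the potential]\label{lem:pot}
Let $H\le h\le1/4$ and $U=G_h*\omega/M$. Then
\[
\|\varphi+U\|_\infty\lesssim h^2\log(1/h),\qquad\|U\|_\infty\lesssim h .
\]
\end{lemma}

\begin{proof}
Let $f=G_h(z-\cdot)$, which has zero mean. Taylor's formula and \eqref{eq:G} give
\[
U(z)=\int\bigl[f(y+\nabla\varphi^*(y))-f(y)\bigr]\dd\m(y)=\int\nabla f\cdot\nabla\varphi^*\dd\m+O\bigl(h^2\log(1/h)\bigr).
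\]
The last integral equals $\eta_h*\varphi^*(z)=\varphi^*(z)+O(h^2)$. Finally $|\varphi^*|\le h$, and $\varphi+\varphi^*=O(h^2)$ by \eqref{eq:dual}.
\end{proof}

\subsection{Random configurations and tail bounds}

A \emph{mark} is a random variable $\xi$ which equals $1$ if $\beta=1$, and is exponential with mean $1$ if $\beta=2$. Thus $\E\xi=1$ and $\E\xi^2=\beta$.

\begin{definition}[Models and samples]
A \emph{cluster} is a nonempty set $A\subset\T$ with at most $36$ points, and $\delta_A=\sum_{x\in A}\delta_x$. For real $n>0$, a \emph{model of intensity $n$} is a finite measure $\lambda$ on clusters such that $\int\delta_A\dd\lambda(A)=n\m$. A \emph{sample} of $\lambda$ is the random configuration
\[
\omega=\sum_{i=1}^J\xi_i\delta_{A_i},
\]
where the $A_i$ have law $\lambda/|\lambda|$, the $\xi_i$ are marks, and all variables are independent. Here either $J$ is Poisson with mean the total mass $|\lambda|$ (a \emph{Poisson sample}), or $|\lambda|$ is an integer and $J=|\lambda|$. In both cases $\E\omega=n\m$.
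\end{definition}

\begin{lemma}[Good event]\label{lem:good}
Let $\omega$ be a sample of a model of large intensity $n$, and let $h=n^{-1/2}(\log n)^4$. With probability $1-O(n^{-10})$ we have $|\omega(\T)-n|\le\sqrt n\log n$, and $H(\omega+c)\le h$ for $c=0$ and for every configuration $c$ of mass at most $(\log n)^3$.
\end{lemma}

\begin{proof}
We use a dyadic construction in the spirit of \cite{AKT84}. Let $j_0$ be the largest integer with $2^{-j_0}\ge n^{-1/2}(\log n)^2$, and let $Q$ be a dyadic square of side at least $2^{-j_0}$. The clusters meeting $Q$ have $\lambda$-measure at most $n\m(Q)$. For both kinds of sample and $|t|\le1/72$ it follows that
\[
\log\E e^{t(\omega(Q)-n\m(Q))}\le\int\E\bigl[e^{t\xi\delta_A(Q)}-1-t\xi\delta_A(Q)\bigr]\dd\lambda(A)\lesssim t^2n\m(Q).
\]
By Chernoff's bound and a union bound, with probability $1-O(n^{-10})$ all such $Q$ satisfy $|\omega(Q)-n\m(Q)|\le\sqrt{n\m(Q)}\log n$. Then $\omega+c$ satisfies the same inequalities with a factor $2$.

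Normalize $\omega+c$ to a probability measure and let $p_j$ be its average density on the dyadic squares of side $2^{-j}$. For $j\le j_0$ we have $|p_j-1|\lesssim2^jn^{-1/2}\log n$; in particular $p_{j_0}\ge1/2$. A function $g$ with zero mean on a square of side $s$ is the divergence of a field with no normal component on the boundary and bounded by $3s\|g\|_\infty$ (integrate in one variable, then in the other). Apply this to $p_{j+1}-p_j$ and sum over $j<j_0$. We get $p_{j_0}-1=\operatorname{div}v$ with $\|v\|_\infty\lesssim n^{-1/2}(\log n)^2$.

After mollifying $p_{j_0}$ and $v$ at scale $2^{-j_0}$, the Dacorogna--Moser flow of $v/((1-t)p_{j_0}+t)$ carries $p_{j_0}\m$ to $\m$ with speed at most $2\|v\|_\infty$. The averaging and the mollification move mass by $O(2^{-j_0})$. So Proposition~\ref{prop:Linf} applies with $\rho$ of order $n^{-1/2}(\log n)^2$.
\end{proof}

\section{The discrete Laplacian}\label{sec:lap}

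This section is deterministic. We fix a configuration and a number $h$ with $H\le h\le1/100$. The operator $L$ is the two-point finite volume Laplacian \cite{EGH00}, and it is closely related to the Laplacian of an orthodiagonal map \cite{GJN20}. We assume nothing on the shape of the cells.

Let $p_e$ be the midpoint of $S_e$. For $e=ij$, both $S_e$ and the segment $[x_i,x_j]$ lie within distance $h$ of $p_e$. We give $e$ the weight $\alpha_e=|S_e|\ell_e$. The measure $\Delta\Phi^*$ has density $\ell_e$ with respect to length on $S_e$, so \eqref{eq:mass} gives
\begin{equation}\label{eq:area}
\sum_{p_e\in B_r(z)}\alpha_e\lesssim r^2\qquad\text{for }r\ge h .
\end{equation}
A \emph{field} is an antisymmetric function $\theta$ on oriented edges. For a function $u$ on sites we set
\[
(\grad u)_{ij}=\frac{u_j-u_i}{\ell_{ij}},\qquad(\grad^*\theta)_i=-\sum_j|S_{ij}|\theta_{ij},\qquad\|\theta\|_B^2=\sum_{p_e\in B}\alpha_e\theta_e^2 .
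\]
Thus $L=\grad^*\grad$. On periodic fields we use the scalar product $\langle\theta,\theta'\rangle=\sum_e\alpha_e\theta_e\theta'_e$, summed over the unoriented edges of one period. Then $\grad^*$ is the adjoint of $\grad$, and $P=\grad L^{-1}\grad^*$ is the orthogonal projection onto gradients of periodic functions.

If $f$ is smooth, $\grad f$ refers to its restriction to the sites, so $(\grad f)_e$ is the mean of $\nabla f\cdot\tau_e$ on $[x_i,x_j]$. Let $(\Pi f)_e$ be the mean of $\nabla f\cdot\tau_e$ on $S_e$. Then
\begin{equation}\label{eq:cons}
(\grad^*\Pi f)_i=-\int_{C_i}\Delta f,\qquad|(\Pi f-\grad f)_e|\lesssim h\sup_{B_h(p_e)}|\nabla^2f| .
\end{equation}
Conversely, let $\bar u$ be the function equal to $u_i$ on $C_i$. Its distributional gradient has mass $\alpha_e|(\grad u)_e|$ on $S_e$. By Cauchy--Schwarz and \eqref{eq:area},
\begin{equation}\label{eq:BV}
|\nabla\bar u|(B_r(z))\lesssim r\,\|\grad u\|_{B_{r+h}(z)}\qquad\text{for }r\ge h .
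\end{equation}

\subsection{Regularity estimates}

The next statement is a large-scale Lipschitz estimate, of the kind introduced in homogenization by Avellaneda and Lin \cite{AL87}.

\begin{proposition}[Lipschitz estimate]\label{prop:lip}
If $R\ge h$ and $Lu=0$ at all sites in $B_R(z_0)$, then
\[
\|\grad u\|_{B_h(z_0)}\lesssim\frac hR\,\|\grad u\|_{B_R(z_0)} .
\]
\end{proposition}

\begin{proof}
Let $z_0=0$, $N_t(z)=t^{-1}\|\grad u\|_{B_t(z)}$ and $\bar u_t=\eta_t*\bar u$. Put $s=K^2h$ and $r=K^3h$, where $K\ge10$ is an absolute constant fixed at the end; until then the implied constants do not depend on $K$. We may assume $R>1000r$. In Steps 1--3 all discs are supposed to lie in $B_{3R/4}(0)$, and $t\ge h$.

\emph{Step 1: oscillation.} By \eqref{eq:BV} there is a circle with centre $z$ and radius in $(t,2t)$, avoiding the vertices of the cells and transversal to their sides, along which $\bar u$ has total variation $O(tN_{3t}(z))$. By the maximum principle for $L$, the values of $u$ on the enclosed cells lie between its extreme values on the cells meeting the circle. Hence
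\begin{equation}\label{eq:osc}
\operatorname*{osc}_{B_t(z)}\bar u\lesssim\|\grad u\|_{B_{3t}(z)} .
\end{equation}

\emph{Step 2: energy.} Let $\zeta$ be a cutoff equal to $1$ on $B_{r+h}(z)$, vanishing outside $B_{2r}(z)$, with Lipschitz constant $O(1/r)$. Test the equation $Lu=0$ with $\zeta^2(u-\bar u_s(z))$ and use Cauchy--Schwarz. This gives Caccioppoli's inequality
\[
N_r(z)^2\lesssim r^{-4}\sum_{e=ij,\ p_e\in B_{3r}(z)}\alpha_e\Bigl(\frac{u_i+u_j}2-\bar u_s(z)\Bigr)^2 .
\]
By \eqref{eq:osc}, $|\frac12(u_i+u_j)-\bar u_s(p_e)|\lesssim\|\grad u\|_{B_{3s}(p_e)}$. Exchanging the order of summation and using \eqref{eq:area},
\[
\sum_{p_e\in B_{3r}(z)}\alpha_e\|\grad u\|^2_{B_{3s}(p_e)}\lesssim s^2\|\grad u\|_{B_{4r}(z)}^2 .
\]
Therefore
\begin{equation}\label{eq:cacc}
N_r(z)\lesssim\sup_{B_{3r}(z)}|\nabla\bar u_s|+\frac sr\,N_{4r}(z).
\end{equation}

\emph{Step 3: approximate mean value property.} Let $f$ be smooth and supported in $B_{2t}(z)$. The equation gives $\sum_e\alpha_e(\grad u)_e(\grad f)_e=0$, while $\sum_e\alpha_e(\grad u)_e(\Pi f)_e=-\int\bar u\Delta f$. By \eqref{eq:cons} and \eqref{eq:area},
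\[
\Bigl|\int\bar u\Delta f\Bigr|\lesssim h\,t^2\|\nabla^2f\|_\infty N_{3t}(z).
\]
Since $\eta_1-\eta_2$ is radial with zero integral, it is the Laplacian of a smooth function $\chi$ supported in $B_2(0)$. Taking for $f$ the first derivatives of $\chi((z-\cdot)/t)$, we find
\begin{equation}\label{eq:mean}
|\nabla\bar u_t(z)-\nabla\bar u_{2t}(z)|\lesssim\frac ht\,N_{3t}(z).
\end{equation}
Also $|\nabla\bar u_t(z)|\lesssim N_{3t}(z)$, by \eqref{eq:BV}.

\emph{Step 4: absorption.} Let $\Theta$ be the supremum of $(R/2-|z|)N_r(z)$ over $z\in B_{R/2}(0)$. Since $\|\grad u\|_{B_h(0)}\le2r\Theta/R$, it suffices to show that $\Theta\lesssim\|\grad u\|_{B_R(0)}$. Choose $z$ with $dN_r(z)\ge\Theta/2$, where $d=R/2-|z|$. If $d\le100r$ we are done, so let $d>100r$.

On $B_{d/2}(z)$ we have $N_r\le4N_r(z)$. Covering with discs of radius $r$ gives
\[
N_t(z')\lesssim(1+r/t)\,N_r(z)\qquad\text{for }z'\in B_{3r}(z),\ t\le d/4 .
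\]
Summing \eqref{eq:mean} over $t=s,2s,4s,\dots$, up to a scale comparable to $d$, we obtain
\[
\sup_{B_{3r}(z)}|\nabla\bar u_s|\lesssim\frac1d\|\grad u\|_{B_R(0)}+\frac{hr}{s^2}N_r(z).
\]
As $hr/s^2=s/r=1/K$, \eqref{eq:cacc} becomes $N_r(z)\lesssim d^{-1}\|\grad u\|_{B_R(0)}+K^{-1}N_r(z)$. For $K$ large the last term is absorbed.
\end{proof}

Set $k_h(x)=h^2/(|x|+h)^2$ for $x\in\T$. For $B\subset\T$ let $\mathbf 1_B$ denote the restriction of periodic fields to the edges with $p_e\in B$.

\begin{corollary}[Off-diagonal decay]\label{cor:off}
For $z,z'\in\T$, the operator $\mathbf 1_{B_h(z)}P\mathbf 1_{B_h(z')}$ has norm $O(k_h(z-z'))$.
\end{corollary}

\begin{proof}
Since $\|P\|\le1$ we may assume $R=|z-z'|/3\ge3h$. If $\theta$ is supported in one of the discs $B_R(z)$, $B_R(z')$, then $P\theta=\grad u$ with $Lu=0$ in the other one. Apply Proposition~\ref{prop:lip}, pass to the adjoint, and apply it again:
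\[
\|\mathbf 1_{B_h(z)}P\mathbf 1_{B_h(z')}\|\lesssim\frac hR\|\mathbf 1_{B_R(z)}P\mathbf 1_{B_h(z')}\|=\frac hR\|\mathbf 1_{B_h(z')}P\mathbf 1_{B_R(z)}\|\lesssim\frac{h^2}{R^2}.\qedhere
\]
\end{proof}

\subsection{Expansion of the Green function}

Divide $\T$ into equal squares of side between $h/2$ and $h$, and let $\mathcal Z$ be the set of their centres. Every $z$ is at distance at least $|x-y|/2$ from $x$ or from $y$, so
\begin{equation}\label{eq:conv}
\sum_{z\in\mathcal Z}k_h(x-z)k_h(z-y)\lesssim\log(1/h)\,k_h(x-y).
\end{equation}
Write $[f,g]=\partial_{11}f\,\partial_{22}g+\partial_{22}f\,\partial_{11}g-2\,\partial_{12}f\,\partial_{12}g$. For $x,y\in\T$ define the linear functional
\[
\cL_{x,y}(v)=v(x)+v(y)+\int v\,\bigl[G_h(\cdot-x),G_h(\cdot-y)\bigr]\dd\m .
\]
It does not depend on the configuration. By \eqref{eq:G} and \eqref{eq:conv},
\begin{equation}\label{eq:Lbound}
|\cL_{x,y}(v)|\lesssim h^{-2}\log(1/h)\,k_h(x-y)\,\|v\|_\infty ,
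\end{equation}
and the same bound holds for the integral term alone.

\begin{proposition}[Second order expansion]\label{prop:green}
Let $U=G_h*\omega/M$. For any two atoms $a,b$,
\[
\bigl|\cG(a,b)-G_h(x_a-x_b)+\cL_{x_a,x_b}(U)\bigr|\lesssim\frac{h^2}{\sqrt{w_aw_b}}\,\log^2(1/h)\,k_h(x_a-x_b).
\]
\end{proposition}

\begin{proof}
As in the hypercircle method \cite{PS47}, we use a trial potential together with a trial flux, so that the error is quadratic in their difference. Put $f^a=G_h(\cdot-x_a)$ and $\Lambda_a=h/\sqrt{w_a}$. Since $C_a$ lies in the closure of $B_h(x_a)$, we have $\Lambda_a\gtrsim1$.

\emph{Step 1: the trial flux.} In the plane, $\inf_{t\in\R}\|\bar u-t\|_{L^2(B)}\lesssim|\nabla\bar u|(B)$ for every disc $B$, by the Sobolev--Poincar\'e inequality. Since $u_a$ is the mean of $\bar u$ on $C_a$, \eqref{eq:BV} gives
\[
|u_a-\eta_h*\bar u(x_a)|\lesssim\bigl(w_a^{-1/2}+h^{-1}\bigr)|\nabla\bar u|(B_h(x_a))\lesssim\Lambda_a\|\grad u\|_{B_{2h}(x_a)}
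\]
for all periodic $u$. Hence there is a periodic field $\kappa^a$, supported in $B_{2h}(x_a)$ and of norm $O(\Lambda_a)$, with $\langle\kappa^a,\grad u\rangle=u_a-\eta_h*\bar u(x_a)$. Set
\[
\theta^a=\Pi f^a+\kappa^a,\qquad r^a=\theta^a-\grad f^a .
\]
Since $-\Delta f^a=\eta_h(\cdot-x_a)-1$, we get from \eqref{eq:cons}, \eqref{eq:G} and \eqref{eq:area}
\begin{equation}\label{eq:res}
\grad^*\theta^a=\mathbf 1_a-w,\qquad\|r^a\|_{B_h(z)}\lesssim\Lambda_a\,k_h(z-x_a).
\end{equation}
With the same construction for $b$ we have $\cG(a,b)=\langle\theta^a,P\theta^b\rangle$. As $P$ fixes gradients,
\begin{equation}\label{eq:hyper}
\cG(a,b)=\langle\theta^a,\grad f^b\rangle+\langle\grad f^a,\theta^b\rangle-\langle\grad f^a,\grad f^b\rangle+\langle r^a,Pr^b\rangle .
\end{equation}
By \eqref{eq:res} the first two terms add up to $2G_h(x_a-x_b)-U(x_a)-U(x_b)$. In the last term we decompose $r^a$ and $r^b$ over the squares. Corollary~\ref{cor:off}, \eqref{eq:res} and two applications of \eqref{eq:conv} give
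\[
|\langle r^a,Pr^b\rangle|\lesssim\Lambda_a\Lambda_b\log^2(1/h)\,k_h(x_a-x_b).
\]

\emph{Step 2: the energy of the trial potentials.} The function $\Phi$ is affine on each polygon $\partial\Phi^*(y)$, with $y$ a vertex of the cells, and there its gradient is $y$. The sides of these polygons are the segments $[x_i,x_j]$ with $e=ij$ an edge. Across such a segment $\nabla\Phi$ jumps from one endpoint of $S_e$ to the other. Hence, as measures,
\[
I+\cof\nabla^2\varphi=\cof\nabla^2\Phi=\sum_{e=ij}|S_e|\,\tau_e\otimes\tau_e\ \mathcal H^1|_{[x_i,x_j]} .
\]
Let $f,g$ be smooth and periodic. On $[x_i,x_j]$, the product of the means of $\nabla f\cdot\tau_e$ and $\nabla g\cdot\tau_e$ differs from the mean of their product by at most the product of their oscillations. Thus
\[
\langle\grad f,\grad g\rangle=\int\nabla f\cdot(I+\cof\nabla^2\varphi)\nabla g+O\Bigl(h^2\sum_e\alpha_e\sup_{B_h(p_e)}|\nabla^2f|\sup_{B_h(p_e)}|\nabla^2g|\Bigr).
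\]
We integrate by parts twice, using the identity
\[
\partial_{22}(\partial_1f\,\partial_1g)+\partial_{11}(\partial_2f\,\partial_2g)-\partial_{12}(\partial_1f\,\partial_2g+\partial_2f\,\partial_1g)=-[f,g].
\]
The integral becomes $\int\nabla f\cdot\nabla g\dd\m-\int\varphi\,[f,g]\dd\m$.

Now take $f=f^a$ and $g=f^b$. The error term is $O(\log(1/h)k_h(x_a-x_b))$ by \eqref{eq:area} and \eqref{eq:conv}. Next,
\[
\int\nabla f^a\cdot\nabla f^b\dd\m=\eta_h*G_h(x_a-x_b)=G_h(x_a-x_b)+O\bigl(k_h(x_a-x_b)\bigr),
\]
because $\eta_h*G_h-G_h$ is $O(1)$ everywhere and $O(h^2)$ outside $B_{2h}(0)$. Finally we replace $-\varphi$ by $U$, using Lemma~\ref{lem:pot} and \eqref{eq:Lbound}. Altogether
\[
\langle\grad f^a,\grad f^b\rangle=G_h(x_a-x_b)+\int U\,[f^a,f^b]\dd\m+O\bigl(\log^2(1/h)\,k_h(x_a-x_b)\bigr).
\]
Inserting this in \eqref{eq:hyper} completes the proof.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

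We first prove \eqref{eq:torus} and \eqref{eq:square} for Poisson samples with marks. In Section~\ref{ssec:bip} we return to $a_n^{(\beta)}$.

\subsection{Comparison of models}

Let $\cD_cF(\omega)=F(\omega+c)-F(\omega)$, and for $x\in\T$ let
\[
\eps_n(x)=\log\Bigl(1+\frac1{n|x|^2}\Bigr).
\]
Note that $\eps_n\gtrsim1/n$ and $\int\eps_n\dd\m=\tO(1/n)$.

\begin{proposition}[Interaction of two clusters]\label{prop:int}
Let $\omega$ be a sample of a model of intensity $n$, and let $A,A'$ be fixed disjoint clusters. Let $\xi,\xi'$ be marks independent of $\omega$, either equal or independent of each other. Then
\[
\E\bigl[\cD_{\xi\delta_A}\cD_{\xi'\delta_{A'}}F(\omega)\bigr]=\frac1n\sum_{x\in A,\ y\in A'}\Bigl(2\,\E[\xi\xi']\,G(x-y)+\tO\bigl(\eps_n(x-y)\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
Take $h=n^{-1/2}(\log n)^4$. Almost surely $\omega$ has no atom in $A\cup A'$. Let $\Omega_0$ be the intersection of the event of Lemma~\ref{lem:good} with $\{\xi,\xi'\le(\log n)^2\}$. For $s,t\in(0,1]$, subscripts $s,t$ refer to the configuration $\omega+s\xi\delta_A+t\xi'\delta_{A'}$. By Lemma~\ref{lem:der},
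\[
\cD_{\xi\delta_A}\cD_{\xi'\delta_{A'}}F(\omega)=\xi\xi'\sum_{x,y}\int_0^1\!\!\int_0^1\frac{2\,\cG_{s,t}(x,y)}{M_{s,t}}\dd s\dd t .
\]
On $\Omega_0$ we apply Proposition~\ref{prop:green}, with $w_x=s\xi/M_{s,t}$ and $w_y=t\xi'/M_{s,t}$. Its error term, multiplied by $2\xi\xi'/M_{s,t}$, is $\tO(n^{-1}(st)^{-1/2}k_h(x-y))$, which is integrable in $s$ and $t$.

Put $M=\omega(\T)$ and $U_0=G_h*\omega/n$. On $\Omega_0$ we have $M-n=\tO(\sqrt n)$ and, by Lemma~\ref{lem:pot}, $\|U_0\|_\infty=\tO(n^{-1/2})$. It follows that
\[
\frac1{M_{s,t}}=\frac1n-\frac{M-n}{n^2}+\tO(n^{-2}),\qquad\Bigl\|\frac{U_{s,t}}{M_{s,t}}-\frac{U_0}n\Bigr\|_\infty=\tO(n^{-2}).
\]
Using \eqref{eq:Lbound} and $k_h\gtrsim h^2\ge1/n$, we conclude that on $\Omega_0$
\[
\cD_{\xi\delta_A}\cD_{\xi'\delta_{A'}}F(\omega)=\frac1n\sum_{x,y}\Bigl(2\xi\xi'Z_{x,y}+\tO\bigl(k_h(x-y)\bigr)\Bigr),
\]
where
\[
Z_{x,y}=\Bigl(1-\frac{M-n}n\Bigr)G_h(x-y)-\cL_{x,y}(U_0).
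\]
Since $\E\omega=n\m$, we have $\E M=n$ and $\E U_0=0$. Hence $\E Z_{x,y}=G_h(x-y)$.

The complement of $\Omega_0$ has probability $O(n^{-10})$. The second difference of $F$ and the variables $\xi\xi'Z_{x,y}/n$ have $L^2$ norm $O(n)$, so this complement contributes $O(n^{-4})$ to their expectations. Finally, by \eqref{eq:G}, both $k_h$ and $|G_h-G|$ are bounded by a multiple of $\log(1+h^2/|\cdot|^2)\le nh^2\eps_n=\tO(\eps_n)$.
\end{proof}

\begin{definition}[Renormalized energy]
If $\omega$ is a Poisson sample of a model $\lambda$ of intensity $n$, we set
\[
\cE(\lambda)=\E F(\omega)-\frac\beta{4\pi}\log n-\frac\beta n\int\sum_{x,y\in A,\ x\ne y}G(x-y)\dd\lambda(A).
\]
\end{definition}

The sum is over ordered pairs. The integral converges absolutely for all the models used below.

We need the usual perturbation formulas for Poisson processes. If $\lambda$ varies affinely in the directions $\dot\lambda$ and $\dot\lambda'$, the first derivative and the mixed second derivative of $\E F(\omega)$ are
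\begin{equation}\label{eq:pert}
\int\E\bigl[\cD_{\xi\delta_A}F(\omega)\bigr]\dd\dot\lambda(A),\qquad
\iint\E\bigl[\cD_{\xi\delta_A}\cD_{\xi'\delta_{A'}}F(\omega)\bigr]\dd\dot\lambda(A)\dd\dot\lambda'(A'),
\end{equation}
with $\xi,\xi',\omega$ independent. They follow by differentiating term by term the series
$e^{-|\lambda|}\sum_j\frac1{j!}\int\E F(\sum_{i\le j}\xi_i\delta_{A_i})\dd\lambda^{\otimes j}$, in which the $j$-th integrand is at most $36j$.

\begin{lemma}[Splitting]\label{lem:split}
Let $\lambda$ be a model of intensity $n$. Partition each cluster measurably into pieces, and let $\lambda'$ be the model in which every piece counts as a separate cluster. Then
\[
\cE(\lambda)-\cE(\lambda')=\tO\Bigl(\frac1n\int\sum_{\substack{x,y\in A\text{ in}\\\text{different pieces}}}\eps_n(x-y)\dd\lambda(A)\Bigr).
\]
\end{lemma}

\begin{proof}
All the models $t\lambda+(1-t)\lambda'$, $t\in[0,1]$, have intensity $n$. If $A$ has pieces $A_1,\dots,A_p$, let $c_j=\xi\delta_{A_j}$ with a common mark $\xi$. By \eqref{eq:pert}, the $t$-derivative of $\E F$ is the $\lambda$-integral of the expectation of
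\[
\cD_{c_1+\dots+c_p}F-\sum_{j=1}^p\cD_{c_j}F=\sum_{j=2}^p\cD_{c_1+\dots+c_{j-1}}\cD_{c_j}F .
\]
Apply Proposition~\ref{prop:int} with $\xi'=\xi$. The main term is $\frac\beta n\sum G(x-y)$, summed over ordered pairs in different pieces. Its $\lambda$-integral is exactly the difference of the terms subtracted in $\cE(\lambda)$ and $\cE(\lambda')$.
\end{proof}

For $q\in\{1,2,3\}$, let $\lambda^{[q]}$ be obtained from $\lambda$ by replacing each cluster with its preimage under the covering $x\mapsto qx$ of $\T$. If the clusters of $\lambda$ have at most $4$ points and $\lambda$ has intensity $n$, this is a model of intensity $q^2n$.

\begin{lemma}[Covering]\label{lem:cover}
$\cE(\lambda^{[q]})=\cE(\lambda)$.
\end{lemma}

\begin{proof}
Replace every atom of a configuration by its $q^2$ preimages, each with the same mass. The new sites in $\R^2$ are $x_i/q$ and the new cells are $C_i/q$. Thus $W_2^2$ is divided by $q^2$, the mass is multiplied by $q^2$, and $F$ is unchanged.

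Next, $\sum_{v\in\T:\,qv=0}G(x+v)=G(qx)$, because both sides have zero mean and the same Laplacian. Letting $x\to0$ gives $\sum_{qv=0,\,v\ne0}G(v)=-\frac1{2\pi}\log q$. So the sum of $G$ over the ordered pairs of distinct points in the preimage of $A$ is
\[
q^2\sum_{x,y\in A,\ x\ne y}G(x-y)-q^2\,\#A\,\frac{\log q}{2\pi}.
\]
Since $\int\#A\dd\lambda=n$, the last term compensates the change of $\frac\beta{4\pi}\log n$.
\end{proof}

We use two different coverings in order to exclude oscillations periodic in $\log n$.

\begin{lemma}\label{lem:rigid}
Let $\alpha>0$ and let $g$ be continuous on $(0,\infty)$, with $g(q^2n)-g(n)=\tO(n^{-\alpha})$ for $q=2,3$. Then $g(n)=c+\tO(n^{-\alpha})$ for some $c\in\R$, with constants depending also on $\alpha$.
\end{lemma}

\begin{proof}
Summing the increments, $g(4^jn)$ converges locally uniformly to a continuous function $g_\infty(n)=g(n)+\tO(n^{-\alpha})$. It satisfies $g_\infty(4n)=g_\infty(9n)=g_\infty(n)$. As $\log9/\log4$ is irrational, $g_\infty$ is constant.
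\end{proof}

\subsection{The torus}

Let $\lambda_n$ be the model whose clusters are the singletons $\{x\}$, with measure $n\dd\m(x)$.

\begin{theorem}\label{thm:Ptorus}
There is $c_\beta\in\R$ such that $\cE(\lambda_n)=c_\beta+\tO(1/n)$.
\end{theorem}

\begin{proof}
Distinct points of a cluster of $\lambda_n^{[q]}$ are at distance at least $1/3$, where $\eps_{q^2n}\lesssim1/n$. Splitting these clusters into singletons gives $\lambda_{q^2n}$. By Lemmas~\ref{lem:cover} and~\ref{lem:split},
\[
\cE(\lambda_n)=\cE(\lambda_n^{[q]})=\cE(\lambda_{q^2n})+\tO(1/n),\qquad q=2,3 .
\]
The function $n\mapsto\cE(\lambda_n)$ is continuous, so Lemma~\ref{lem:rigid} applies.
\end{proof}

\subsection{The square}

For $x=(x^1,x^2)\in\T$ let $A(x)=\{(\pm x^1,\pm x^2)\}$. If $z_i\in(0,1)^2$ and $M=\sum_im_i$, then
\begin{equation}\label{eq:fold}
F\Bigl(\sum_im_i\delta_{A(z_i/2)}\Bigr)=M\,W_{2,[0,1]^2}^2\Bigl(\frac1M\sum_im_i\delta_{z_i},\m\Bigr).
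\end{equation}
Indeed, a plan on $[0,\frac12]^2$ extends to $\T$ by reflection, and a plan on $\T$ can be pushed to $[0,\frac12]^2$ by the folding map, which is $1$-Lipschitz. The factor $4$ in the mass cancels the factor $1/4$ in the squared distances.

Let $\lambda_n^\square$ be the model with clusters $A(x)$ and measure $\frac n4\dd\m(x)$. It has intensity $n$ and describes $n/4$ points in the square on average. The Fourier series of $G$ gives $\int_0^1G(t,0)\dd t=\sum_{j\ne0}(2\pi j)^{-2}=\frac1{12}$. Hence $G(2x^1,0)+G(0,2x^2)+G(2x)$ has integral $\frac16$, and a Poisson sample of $\lambda_n^\square$ satisfies
\begin{equation}\label{eq:Esq}
\E F(\omega)=\cE(\lambda_n^\square)+\frac\beta{4\pi}\log n+\frac\beta6 .
\end{equation}

\begin{theorem}\label{thm:Psquare}
There is $b_\beta\in\R$ such that $\cE(\lambda^\square_{n})=c_\beta+2b_\beta n^{-1/2}+\tO(n^{-2/3})$.
\end{theorem}

\begin{proof}
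Let $n$ be large and $d=n^{-1/3}$. Call \emph{mirror} any of the $24$ circles $\{x^1=j/12\}$, $\{x^2=j/12\}$ in $\T$. For a mirror $\gamma$, let $\sigma_\gamma$ be the reflection across $\gamma$. Let $T_\gamma$ be the set of points at distance less than $d$ from $\gamma$ and more than $d$ from all the other mirrors. These sets are disjoint, and $\sigma_\gamma T_\gamma=T_\gamma$.

Let $\dot\lambda_\gamma$ be the signed measure on clusters which gives measure $\frac n2\dd\m(x)$ to the pairs $\{x,\sigma_\gamma x\}$ and $-n\dd\m(x)$ to the singletons $\{x\}$, for $x\in T_\gamma$. Then $\int\delta_A\dd\dot\lambda_\gamma=0$. So $\lambda_n+\sum_\gamma t_\gamma\dot\lambda_\gamma$ is a model of intensity $n$ whenever all $t_\gamma\in[0,1]$. By symmetry the number
\[
E_n=\cE(\lambda_n+\dot\lambda_\gamma)-\cE(\lambda_n)
\]
does not depend on $\gamma$.

\emph{Step 1: mirrors contribute additively.} We claim that for every set $\cM$ of mirrors
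\begin{equation}\label{eq:add}
\cE\Bigl(\lambda_n+\sum_{\gamma\in\cM}\dot\lambda_\gamma\Bigr)=\cE(\lambda_n)+\#\cM\cdot E_n+\tO(d^2).
\end{equation}
It suffices to bound the mixed derivatives $\partial_{t_\gamma}\partial_{t_{\gamma'}}\cE$ for $\gamma\ne\gamma'$. The terms subtracted in $\cE$ are affine in $t$, so these derivatives are given by \eqref{eq:pert}. We apply Proposition~\ref{prop:int} with independent marks. The main term integrates to zero, because $\int\delta_A\dd\dot\lambda_\gamma=0$. What remains is
\[
\tO\Bigl(n\int_{T_\gamma}\int_{T_{\gamma'}}\eps_n(x-y)\dd\m(y)\dd\m(x)\Bigr).
\]
For parallel mirrors the integrand is $O(1/n)$. For perpendicular mirrors the double integral is at most $4d^2\int\eps_n\dd\m$. In both cases we obtain $\tO(d^2)$.

\emph{Step 2: only the symmetry near the mirrors matters.} For $q\in\{1,2,3\}$ let $\cM_q$ consist of the $4q$ mirrors placed at the multiples of $1/(2q)$. The clusters of $(\lambda^\square_{n/q^2})^{[q]}$ are the orbits of the group
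\[
\Gamma_q=\bigl\{x\mapsto(\pm x^1+j_1/q,\ \pm x^2+j_2/q):j_1,j_2\in\Z\bigr\}
\]
acting on $\T$. We split each orbit into the pairs $\{x,\sigma_\gamma x\}$ with $x\in T_\gamma$, $\gamma\in\cM_q$, and singletons. The resulting model is $\lambda_n+\sum_{\gamma\in\cM_q}\dot\lambda_\gamma$. Up to logarithms, the error in Lemma~\ref{lem:split} is the sum over $g\in\Gamma_q\setminus\{\mathrm{id}\}$ of the integral of $\eps_n(x-gx)$ over those $x$ for which $x$ and $gx$ are in different pieces. There are three cases.
\begin{itemize}
\item If $g$ translates one coordinate by a nonzero amount, then $|x-gx|\ge1/3$ and the integral is $O(1/n)$.
\item If $g$ reverses both coordinates, then $x-gx$ is uniformly distributed and the integral is $\tO(1/n)$.
\item Otherwise $g$ is a reflection. Its fixed set consists of two mirrors $\gamma,\gamma'\in\cM_q$, and $|x-gx|$ is twice the distance from them. We integrate outside $T_\gamma\cup T_{\gamma'}$, that is, either at distance at least $d$ from these mirrors, or in gaps of total length $O(d)$ along them. The integral is bounded by a multiple of
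\[
\int_d^\infty\frac{\dd t}{nt^2}+d\int_0^\infty\log\Bigl(1+\frac1{nt^2}\Bigr)\dd t\lesssim\frac1{nd}+\frac d{\sqrt n}\lesssim n^{-2/3}.
\]
\end{itemize}
Combining this with Lemma~\ref{lem:cover}, \eqref{eq:add} and Theorem~\ref{thm:Ptorus}, we get
\begin{equation}\label{eq:q}
\cE(\lambda^\square_{n/q^2})-c_\beta=4q\,E_n+\tO(n^{-2/3}),\qquad q=1,2,3 .
\end{equation}

\emph{Step 3: scaling.} Let $b(n)=\sqrt n\,(\cE(\lambda_n^\square)-c_\beta)$, a continuous function of $n$. By \eqref{eq:q}, $b(n/q^2)=4\sqrt n\,E_n+\tO(n^{-1/6})$ for $q=1,2,3$, and the main term does not depend on $q$. Lemma~\ref{lem:rigid} gives $b(n)=2b_\beta+\tO(n^{-1/6})$ for some $b_\beta\in\R$.
\end{proof}

\subsection{Fixed sample size and the bipartite case}\label{ssec:bip}

The following is the quadratic case of \cite[Theorem~2]{X26}.

\begin{theorem}[Xu's averaging identity]\label{thm:xu}
Let $y_1,\dots,y_n\in D$ be fixed and let $(\pi_1,\dots,\pi_n)$ be uniformly distributed on the simplex $\{\pi_i\ge0,\ \sum_i\pi_i=1\}$. Then
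\[
\E\Bigl[W_2^2\Bigl(\mu^n,\frac1n\sum_i\delta_{y_i}\Bigr)\Bigr]=\E\Bigl[W_2^2\Bigl(\m,\sum_i\pi_i\delta_{y_i}\Bigr)\Bigr].
\]
\end{theorem}

\begin{proof}[Proof of \eqref{eq:torus} and \eqref{eq:square}]
Let $A_i=\{X_i\}$ if $D=\T$, and $A_i=A(X_i/2)$ if $D=[0,1]^2$. Write $a_n=a_n^{(\beta)}(D)$ and $a_0=0$. We have
\begin{equation}\label{eq:an}
a_n=\E F\Bigl(\sum_{i=1}^n\xi_i\delta_{A_i}\Bigr).
\end{equation}
For $\beta=1$ this follows from the definition of $F$ and from \eqref{eq:fold}. For $\beta=2$, the vector $(\xi_i/\sum_j\xi_j)_i$ is uniform on the simplex and independent of $\sum_j\xi_j$, which has mean $n$. So \eqref{eq:an} follows by averaging Theorem~\ref{thm:xu} over the points $y_i$.

By \eqref{eq:an}, $a_{n+2}-2a_{n+1}+a_n$ is an expected second difference of $F$. Its background $\sum_{i\le n}\xi_i\delta_{A_i}$ is a sample of $\lambda_n$ or of $\lambda^\square_{4n}$ with a fixed number of clusters. We apply Proposition~\ref{prop:int} and average over $A_{n+1}$ and $A_{n+2}$. These are independent and their mean measures are multiples of $\m$, so the main term vanishes. Hence
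\[
a_{n+2}-2a_{n+1}+a_n=\tO(n^{-2}).
\]
For $|j-n|\le n/2$ it follows that $a_j=a_n+(j-n)(a_{n+1}-a_n)+\tO((j-n)^2/n^2)$. Let $J$ be Poisson with mean $n$. The event $|J-n|>n/2$ has exponentially small probability and $0\le a_j\le4j$, so
\[
\E a_J=a_n+\tO(1/n).
\]
On the torus $\E a_J=\cE(\lambda_n)+\frac\beta{4\pi}\log n$, and Theorem~\ref{thm:Ptorus} gives \eqref{eq:torus}. On the square $\E a_J=\cE(\lambda_{4n}^\square)+\frac\beta{4\pi}\log(4n)+\frac\beta6$ by \eqref{eq:Esq}, and Theorem~\ref{thm:Psquare} gives \eqref{eq:square}.
\end{proof}

\section{A quantitative fluctuation theorem}\label{sec:fluct}

The last assertion of Theorem~\ref{thm:main} needs only the estimates of Section~\ref{sec:prel}.

\begin{proof}[Proof of \eqref{eq:fluct}]
Let $\beta=1$, let $A_i$ be as in Section~\ref{ssec:bip}, and let $p\in\{1,4\}$ be their common cardinality. Put $\omega=\sum_{i\le n}\delta_{A_i}$ and $\omega'=\omega-\delta_{A_n}$, so that $F(\omega)=nW_2^2(\mu^n,\m)$. We apply Lemma~\ref{lem:good} to $\omega'$, with the corresponding $h=\tO(n^{-1/2})$. For a configuration $c$ let
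\[
Q(c)=\frac1{pn}\iint G_h(x-y)\dd c(x)\dd c(y).
\]
On the good event we integrate the first derivative of $F$ along $\omega'+s\delta_{A_n}$. Lemmas~\ref{lem:der} and~\ref{lem:pot} give
\[
F(\omega)-F(\omega')=\frac2{pn}\sum_{x\in A_n}G_h*\omega'(x)+\tO(1/n)=Q(\omega)-Q(\omega')+\tO(1/n).
\]
Outside this event $F$ and $Q$ are still $\tO(n)$. By the Efron--Stein inequality and exchangeability,
\[
\Var\bigl((F-Q)(\omega)\bigr)\le n\,\E\bigl[\bigl((F-Q)(\omega)-(F-Q)(\omega')\bigr)^2\bigr]=\tO(1/n).
\]

Now $Q(\omega)=\frac1n\sum_{i,j}g_h(X_i,X_j)$, where $g_h(X_i,X_j)=\frac1p\sum_{x\in A_i,\,y\in A_j}G_h(x-y)$. By the method of images, the same formula with $G$ in place of $G_h$ gives $G_D$. The terms with $i=j$ contribute a variable with variance $\tO(1/n)$. The kernel $g_h-G_D$ has zero mean in each variable, and its $L^2$ norm is $O(h)$ by \eqref{eq:G}. Hence $\frac1n\sum_{i\ne j}(g_h-G_D)(X_i,X_j)$ has variance $O(h^2)$. Since $\frac1n\sum_{i\ne j}G_D(X_i,X_j)$ has mean zero, \eqref{eq:fluct} follows.
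\end{proof}

In particular, let $\kappa_j$ be the nonzero eigenvalues of $-\Delta$ on $D$ and let $Z_j$ be independent standard Gaussian variables. By the limit theorem for degenerate $U$-statistics \cite[Section~5.5.2]{S80}, $nW_2^2(\mu^n,\m)-a_n^{(1)}(D)$ converges in law to $\sum_j(Z_j^2-1)/\kappa_j$. This extends the two-dimensional limit law of \cite{FM26} to the square.

\section{Open problems and extensions}\label{sec:open}

\paragraph{Further terms.} We expect that the exponent $1$ in \eqref{eq:torus} cannot be improved, but we have no proof. It agrees with the error of periodic approximations in stochastic homogenization, which is bounded by the inverse volume up to logarithms \cite{GNO15}. We do not know the values of $b_1$ and $b_2$, or whether they are nonzero. The exponent $2/3$ in \eqref{eq:square} comes from balancing $d^2$ against $1/(nd)$, and is probably not optimal.

\paragraph{Curved surfaces and other densities.} Our argument uses that the torus covers itself by similarities, and that the cells are Euclidean polygons. It is natural to conjecture that the expansion of \cite{X26} holds with remainder $\tO(1/n)$ on every closed surface. A proof would need a local substitute for Lemma~\ref{lem:cover}.

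\paragraph{Bipartite fluctuations.} Theorem~\ref{thm:xu} is an identity between expectations. For this reason our proof does not give the analogue of \eqref{eq:fluct} for $W_2^2(\mu^n,\nu^n)$.

\end{document}
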